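\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{SL_2(\Z)}

\begin{document}

\title[Unbounded denominators for character groups]
{On unbounded denominators for character groups of genus 1 congruence
subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kurth and Long says that, under a hypothesis at one prime, a
positive proportion of the type II(A) character groups of a genus 1
congruence subgroup have the unbounded denominator property. We give a short
elementary proof, which does not need the hypothesis. It rests on one identity
between logarithmic derivatives, obtained from the differential equation of
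the Weierstrass $\wp$-function.
\end{abstract}

\maketitle

\section{Introduction}

The modular group has been known since Fricke and Pick to contain
noncongruence subgroups of finite index. Atkin and Swinnerton-Dyer
\cite{ASD71} found that modular forms for such groups can have Fourier
coefficients with unbounded denominators, which never happens for congruence
subgroups. Here a series with algebraic coefficients has \emph{bounded
denominators} if some nonzero constant multiple of it has algebraically
integral coefficients.

For a finite index subgroup $\G$ of $\SL$, let $\G^c$ be the smallest
congruence subgroup containing it. Following Kurth and Long \cite{KL08}, we
say that $\G$ satisfies (UBD) if:
\begin{quote}
\emph{Every holomorphic modular form for $\G$ of integral weight $k\ge2$,
whose Fourier coefficients at infinity are algebraic with bounded
denominators, is a modular form for $\G^c$.}
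\end{quote}

\begin{defn}
A \emph{type II(A) character group} of a finite index subgroup $\G^0$ of $\SL$
is the kernel of a homomorphism from $\G^0$ to a finite abelian group which is
trivial on all parabolic and elliptic elements.
\end{defn}

We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $\G^0$ be a genus 1 congruence subgroup. There is an integer $M\ge1$ such
that, for each $n>1$ prime to $M$, at least $n$ of the index-$n$ type II(A)
character groups of $\G^0$ are noncongruence and satisfy (UBD). In particular,
there is a constant $c>0$ depending on $\G^0$ such that for $X\gg0$,
\begin{equation}\label{eq:count}
\#\left\{\text{type II(A) }\G\subset\G^0 \ \big|\ [\G^0:\G]<X,\
\G\text{ satisfies (UBD)}\right\}>cX^2.
\end{equation}
\end{theorem}

The groups we construct contain $-I$ whenever $\G^0$ does, so the theorem
holds equally for subgroups of $P\SL$.

The main theorem of \cite{KL08} is \eqref{eq:count} under two further
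assumptions: the modular curve of $\G^0$ has a model over a number field, and
for some prime $p$ all index-$p$ type II(A) character groups satisfy (UBD). We
use neither. The argument in \cite{KL08} goes through Kummer generators
attached to torsion points, an induction with a differential operator to
separate their powers, and an appendix on roots of power series. In
\cite{KL09}, Kurth and Long combined these tools with Serre's open image
theorem. When the curve has no complex multiplication, they obtained (UBD) for
all type II(A) character groups of index prime to a fixed integer. Later
Calegari, Dimitrov, and Tang \cite{CDT25} proved the unbounded denominators
conjecture in full, by means of arithmetic holonomy bounds, Nevanlinna theory,
and the congruence subgroup property of $SL_2(\Z[1/p])$. Thus
\eqref{eq:count} is already known unconditionally, and our contribution is the
proof. It uses no result of these three papers. Its only arithmetic input
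about modular forms is the classical integrality of congruence cusp forms.

The idea is that the count requires very little. It is enough to know that,
for almost every prime $\ell$, one function on the multiplication-by-$\ell$
cover of the modular curve is not a quotient of series with bounded
denominators. This follows from the identity \eqref{eq:key} below. The
individual covers of degree $\ell$ need never be examined.

From \cite{KL08} we take the description of character groups by lattices, and
the idea of applying Galois theory to quotients of series with bounded
denominators. The multiplication covers are also studied in
\cite{BFF22,CLN26}. Our Lemma \ref{lem:key} is an elementary relative of the
integrality of the Manin constant \cite{Ste89,Edi91}. The bound on logarithmic
derivatives in Lemma \ref{lem:gauss} is standard, and such bounds are applied
to non-archimedean analytic maps into curves in \cite{CR04}.

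Section \ref{sec:fields} recalls two standard facts on power series. Section
\ref{sec:genus1} contains the key lemma and the proof of Theorem
\ref{thm:main}. Section \ref{sec:11} illustrates the proof with $\G^0(11)$.

\section{Modular functions and bounded denominators}\label{sec:fields}

Fix $N$ with $\G(N)\subset\G^0$, and put
$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad w=e^{2\pi iz/N},\qquad
D=w\frac{d}{dw}.$$
For a finite index subgroup $\G$ containing $T^N$, we regard its field
$\C(\G)$ of meromorphic modular functions as a subfield of $\C((w))$.

Let $R\subset\C[[w]]$ be the $\C$-span of the power series with algebraically
integral coefficients. It is a ring, it is stable under $D$, and it contains
every power series with bounded denominators. Let $F\subset\C((w))$ be its
fraction field.

\begin{lemma}\label{lem:cong}
If $\G$ is a congruence subgroup containing $T^N$, then its cusp forms of
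weight $k\ge2$ lie in $R$, and $\C(\G)\subset F$.
\end{lemma}

\begin{proof}
Choose a multiple $N'$ of $N$ with $\G(N')\subset\G$. By
\cite[Theorem 3.52]{Shi71}, the weight $k$ cusp forms for $\G(N')$ have a
basis in $\Z[[e^{2\pi iz/N'}]]$. Express a cusp form for $\G$ in this basis,
and discard from each basis element the terms which are not integral powers of
$w$. This shows that the form lies in $R$.

Given $h\in\C(\G)$, choose a polynomial $P\ne0$ such that $P(j)h$ has no poles
in the upper half plane. For large $m$, both $g=\Delta^mP(j)$ and $gh$ are
cusp forms for $\G$. Hence $h\in F$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $|\cdot|$ be a non-archimedean absolute value on $\C$. Then
$\|\sum a_mw^m\|=\sup_m|a_m|$ extends from $R$ to a non-archimedean absolute
value on $F$, and $\|Dh/h\|\le1$ for all nonzero $h\in F$.
\end{lemma}

\begin{proof}
Algebraic integers have absolute value at most 1, so $\|\cdot\|$ is finite on
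$R$. It is clearly ultrametric. Let $f=\sum a_mw^m$ and $g=\sum b_mw^m$ be
nonzero elements of $R$. For $0<r<1$ put $\|f\|_r=\max_m|a_m|r^m$, and let
$s,t$ be the first indices at which $\|f\|_r$ and $\|g\|_r$ are attained. In
the coefficient of $w^{s+t}$ in $fg$, the term $a_sb_t$ strictly dominates the
others. So $\|fg\|_r=\|f\|_r\|g\|_r$. Letting $r\to1$, we see that $\|\cdot\|$
is multiplicative, and therefore extends to $F$.

Since $|m|\le1$ for $m\in\Z$, we have $\|Df\|\le\|f\|$ on $R$. For $h=f/g$ the
last claim follows from $Dh/h=Df/f-Dg/g$.
\end{proof}

\section{Type II(A) character groups in genus 1}\label{sec:genus1}

Since the modular curve $X_{\G^0}$ has genus 1, there is a unique weight 2
cusp form $\phi=\sum_{m\ge1}c_mw^m$ for $\G^0$ whose first nonzero coefficient
is 1. By Lemma \ref{lem:cong}, $\phi\in R$. Put
$$u=\sum_{m\ge1}\frac{c_m}{m}w^m,\qquad\text{so that}\quad Du=\phi.$$
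Then $du$ is a nonzero holomorphic differential on $X_{\G^0}$, and its periods
form a lattice $\Lambda\subset\C$. We have the usual period homomorphism
$$\pi:\G^0\longrightarrow\Lambda,\qquad \pi(\gamma)=u(\gamma z)-u(z).$$
It is onto, because a loop in $X_{\G^0}$ can be moved off the cusps and
elliptic points and then lifted to the upper half plane. It vanishes on every
element which fixes a point of the upper half plane or a cusp. Hence distinct
finite index sublattices $L\subset\Lambda$ give distinct type II(A) character
groups
$$\G_L=\pi^{-1}(L),\qquad \G^0/\G_L\cong\Lambda/L.$$
Each $\G_L$ contains $T^N$, and contains $-I$ if $\G^0$ does. The extension
$\C(\G_L)/\C(\G^0)$ is Galois with group $\Lambda/L$, so its intermediate
fields are the $\C(\G_B)$ with $L\subset B\subset\Lambda$.

Let $\wp$ be the Weierstrass function of $\Lambda$. It satisfies
$$(\wp')^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3)$$
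with distinct $e_i$. Put $\delta=4(e_1-e_2)\ne0$. For a prime $\ell$, let
$$x_\ell=\wp(u/\ell).$$
This function is nonconstant and invariant under $\G_{\ell\Lambda}$. It is
meromorphic at the cusps, since $u$ is holomorphic in the local parameter at
each cusp. Thus $x_\ell\in\C(\G_{\ell\Lambda})$.

\begin{lemma}\label{lem:key}
If $x_\ell\in F$, then $\delta/\ell^2$ is an algebraic integer. In particular,
$x_\ell\in F$ for only finitely many primes $\ell$.
\end{lemma}

\begin{proof}
Write $x=x_\ell$, and let $\lambda_i=Dx/(x-e_i)$ be the logarithmic derivative
of $x-e_i$. By the chain rule, $Dx=\wp'(u/\ell)\,\phi/\ell$. Therefore
\begin{equation}\label{eq:key}
(\lambda_1-\lambda_2)\lambda_3
=\frac{(e_1-e_2)(Dx)^2}{(x-e_1)(x-e_2)(x-e_3)}
=\frac{\delta}{\ell^2}\,\phi^2.
\end{equation}
Take any non-archimedean absolute value on $\C$. Lemma \ref{lem:gauss} gives
$\|\lambda_i\|\le1$, while $\|\phi\|\ge1$ because $\phi$ has a coefficient
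equal to 1. Hence $|\delta/\ell^2|\le1$.

This forces $\alpha=\delta/\ell^2$ to be an algebraic integer. Otherwise
$\Q(\alpha)$ would have a non-archimedean absolute value with $|\alpha|>1$,
and such an absolute value extends to any larger field. Finally,
$\delta=\ell^2\alpha$ is then a nonzero algebraic integer, and $\ell$ is one
of the finitely many primes dividing its norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be twice the product of the primes $\ell$ with $x_\ell\in F$, and let
$n>1$ be prime to $M$. As $F$ contains $\C(\G^0)$, there is a lattice $B$ with
$$F\cap\C(\G_{n\Lambda})=\C(\G_B),\qquad n\Lambda\subset B\subset\Lambda.$$
If $B\subset\ell\Lambda$ for a prime $\ell$, then $\ell\mid n$ and
$x_\ell\in\C(\G_B)\subset F$, contrary to the choice of $n$. So the first
elementary divisor of $B$ in $\Lambda$ is 1, and $\Lambda$ has a basis $a,b$
with $a\in B$. The $n$ lattices
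$$L=\langle na,\ b+ta\rangle,\qquad 0\le t<n,$$
are distinct, have index $n$, contain $n\Lambda$, and satisfy $L+B=\Lambda$.
Fix one of them. An element of $F\cap\C(\G_L)$ is invariant under both $\G_L$
and $\G_B$, which together generate $\G^0$. Hence
\begin{equation}\label{eq:meet}
F\cap\C(\G_L)=\C(\G^0).
\end{equation}
In particular $\C(\G_L)\not\subset F$, so $\G_L$ is noncongruence by Lemma
\ref{lem:cong}.

Let $f\ne0$ be a holomorphic weight $k$ modular form for $\G_L$ with bounded
denominators. By \eqref{eq:meet}, the function $f^2/\phi^k$ is invariant under
$\G^0$. Thus $f|_k\gamma=\pm f$ for all $\gamma\in\G^0$. The sign is a
character of $\G^0/\G_L$, and it is trivial because $n$ is odd. So $f$ is a
modular form for $\G^0$, and hence for its subgroup $(\G_L)^c$. This proves
(UBD) for $\G_L$.

Finally, the sum of the integers $n\equiv1\pmod M$ with $1<n<X$ is asymptotic
to $X^2/(2M)$. So \eqref{eq:count} holds for any $0<c<1/(2M)$.
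\end{proof}

\section{Type II(A) character groups of $\G^0(11)$}\label{sec:11}

Let $\G^0=\G^0(11)$, the group of matrices whose upper right entry is
divisible by 11, and take $N=11$. Its modular curve has the classical model
$$y^2+y=x^3-x^2-10x-20,\qquad x=w^{-2}+\cdots,\quad y=w^{-3}+\cdots,$$
of discriminant $-11^5$ (cf.\ \cite[Section 5]{KL08}). Comparing leading terms
gives $du=-dx/(2y+1)$. Hence $16\prod_{i<j}(e_i-e_j)^2=-11^5$, or
$$\prod_{i<j}\bigl(4(e_i-e_j)\bigr)^2=-2^8\cdot11^5.$$
Lemma \ref{lem:key} holds for every ordering of the $e_i$. So $x_\ell\in F$
would imply $\ell^{12}\mid2^8\cdot11^5$, which is impossible. Moreover, since
$-I\in\G_L$, only even weights occur. We may therefore use $f/\phi^{k/2}$ in
place of $f^2/\phi^k$ in the proof above, and $n$ need not be odd.

Thus Theorem \ref{thm:main} holds for $\G^0(11)$ with $M=1$ and any
$0<c<1/2$. For $n=5$ the lower bound $n$ is attained: there are six type II(A)
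character groups of index 5, and one of them is the congruence subgroup
$\pm\G^1(11)$. The other five are therefore noncongruence and satisfy (UBD),
as Kurth and Long found by explicit computation \cite[Section 5]{KL08}.

\begin{thebibliography}{CDT25}

\bibitem[ASD71]{ASD71}
A.~O.~L. Atkin and H.~P.~F. Swinnerton-Dyer, \emph{Modular forms on
noncongruence subgroups}, Combinatorics, Proc. Sympos. Pure Math., vol.~XIX,
Amer. Math. Soc., 1971, pp.~1--25.

\bibitem[BFF22]{BFF22}
A.~Babei, A.~Fiori, and C.~Franc, \emph{Families of $\phi$-congruence
subgroups of the modular group}, arXiv:2206.12442.

\bibitem[CDT25]{CDT25}
F.~Calegari, V.~Dimitrov, and Y.~Tang, \emph{The unbounded denominators
conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

\bibitem[CR04]{CR04}
W.~Cherry and M.~Ru, \emph{Rigid analytic Picard theorems}, Amer. J. Math.
\textbf{126} (2004), 873--889.

\bibitem[CLN26]{CLN26}
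Z.~Chi, S.~Liu, and P.~Nie, \emph{On the Manin constant}, arXiv:2610.25672.

\bibitem[Edi91]{Edi91}
B.~Edixhoven, \emph{On the Manin constants of modular elliptic curves},
Arithmetic algebraic geometry (Texel, 1989), Progr. Math., vol.~89,
Birkh\"auser, 1991, pp.~25--39.

\bibitem[KL08]{KL08}
C.~A. Kurth and L.~Long, \emph{On modular forms for some noncongruence
subgroups of $\SL$}, J. Number Theory \textbf{128} (2008), 1989--2009;
arXiv:math/0612100.

\bibitem[KL09]{KL09}
C.~A. Kurth and L.~Long, \emph{On modular forms for some noncongruence
subgroups of $\SL$ II}, Bull. Lond. Math. Soc. \textbf{41} (2009), 589--598.

\bibitem[Shi71]{Shi71}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic
functions}, Iwanami Shoten and Princeton University Press, 1971.

\bibitem[Ste89]{Ste89}
G.~Stevens, \emph{Stickelberger elements and modular parametrizations of
elliptic curves}, Invent. Math. \textbf{98} (1989), 75--106.

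\end{thebibliography}

\end{document}
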